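\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{conjectures-non}{Conjectures}
\newtheorem*{remark-non}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQl}{{\mathbb{Q}_\ell}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Gs}{\mathrm{G}_\sigma}
\newcommand{\Gl}{\mathrm{G}_{\ell,k}}
\newcommand{\Glc}{\mathrm{G}_{\ell}^{\circ}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\MTC}{\mathrm{MTC}}
\newcommand{\AST}{\mathrm{AST}}
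\newcommand{\adj}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[From Mumford--Tate to algebraic Sato--Tate]
{A simpler proof that the Mumford--Tate conjecture\\
implies the algebraic Sato--Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14F20; Secondary 11G10, 14C30}
\keywords{Mumford--Tate conjecture, algebraic Sato--Tate conjecture,
abelian motives, Kuga--Satake construction}

\begin{abstract}
Cantoral-Farf\'an and Commelin proved that for an abelian motive
the Mumford--Tate, motivic Tate and motivic Sato--Tate conjectures
are equivalent and independent of the prime~$\ell$.
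Their proof depends on Kisin's work on the points of Shimura varieties
over finite fields.

We prove the same theorem from classical results on abelian varieties.
The Shimura varieties are replaced by a short construction in linear algebra,
in the style of Kuga and Satake.
\end{abstract}

\maketitle

\section{Introduction}

Building on ideas of Serre~\cite{Serre94},
Banaszak and Kedlaya~\cite{BK15,BK16} conjectured that the $\ell$-adic groups
which govern the distribution of the Frobenius elements of a motive
all come from one reductive group over~$\QQ$.
This is the algebraic Sato--Tate conjecture.
For abelian motives, Cantoral-Farf\'an and Commelin~\cite{CFC} showed
that its motivic form is equivalent to the Mumford--Tate conjecture,
and that it suffices to verify either of them at one prime.

The hard part of their theorem is the passage from one prime to all primes,
for which they quote corollary~7.6 of~\cite{Com-comp}.
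That corollary rests on the main theorem of~\cite{Com-comp},
which compares the Frobenius eigenvalues of an abelian motive
for different~$\ell$.
The comparison is made on integral models of Shimura varieties,
using Kisin's theorem~\cite{Kisin} that points of the special fibre
lift, up to isogeny, to CM points.
Stronger results on Frobenius classes are now available
(see~\cite{KZ} and \S1.13 of~\cite{Milne26}),
but they also rely on lifting theorems.
A second route can be assembled from work of Noot~\cite{Noot}
and Vasiu~\cite{Vasiu}:
one replaces the motive by an abelian variety
with the same adjoint Mumford--Tate group.
In those papers the abelian variety is obtained from the
Satake--Deligne classification of symplectic embeddings
(\S2.3 of~\cite{Del79}).

\medskip\noindent
\textbf{Main result.}\quad
We prove the theorem of~\cite{CFC} in full, including independence of~$\ell$.
We take the second route, but write down the abelian variety directly.
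If $\fs$ is a semisimple ideal in the Mumford--Tate Lie algebra
of an abelian variety~$A$,
then the $\QQ(i)$-algebra generated by $\fs \subset \End(\HH^1(A))$
is itself the first cohomology group of an abelian variety,
whose Mumford--Tate Lie algebra has semisimple part~$\fs$
(lemma~\ref{lem:KS}).
As a result the proof needs no Shimura varieties, no lifting theorems,
no compatible systems other than that of an abelian variety,
and no classification or case distinction by Dynkin type.

Section~\ref{sec:prelim} lists the results that we quote
and proves three lemmas.
Section~\ref{sec:main} states the conjectures and deduces the theorem.
Section~\ref{sec:cases} recalls some cases to which it applies.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a finitely generated field of characteristic~$0$,
viewed as a subfield of~$\CC$ through an embedding~$\sigma$.
We put $\Gamma_k = \Gal(\bar k/k)$, with $\bar k \subset \CC$.
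The strictly full Tannakian subcategory generated by an object~$X$
is written $\langle X \rangle$.
Hodge structures are finite sums of pure $\QQ$-Hodge structures,
and $\Gs(U)$ is the Mumford--Tate group of~$U$.
It is connected, and it is reductive if $U$ is polarisable.

\medskip\noindent
\textbf{Groups attached to a motive.}\quad
We work with Andr\'e's motives over~$k$~\cite{Andre}.
They form a semisimple Tannakian category,
with Betti fibre functor~$\omega$ and group $\mG_k = \Aut^\otimes(\omega)$.
The \emph{abelian} motives are the objects of the Tannakian subcategory
generated by abelian varieties and finite \'etale $k$-schemes.

For a motive~$M$, the space $\omega(M)$ carries a Hodge structure $r_\sigma(M)$,
and $\omega(M) \otimes \QQl$ carries an action of~$\Gamma_k$.
Let $\mG_k(M)$ be the image of~$\mG_k$ in $\GL(\omega(M))$,
let $\Gs(M) \subset \mG_k(M)$ be the Mumford--Tate group of $r_\sigma(M)$,
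and let $\Gl(M) \subset \mG_k(M)_\QQl$ be the Zariski closure
of the image of~$\Gamma_k$.
A superscript~$\circ$ indicates an identity component.

Let $t \colon \mG_k \to \Gm$ be the character of the Tate motive~$\one(1)$.
The group $\mG_{1,k}(M)$ is the image of $\ker(t)$ in $\mG_k(M)$,
and $\rG_{1,\ell,k}(M)$ is defined in the same way
from the Tannaka group of the $\ell$-adic realisations.
Put $M^+ = M \oplus \one(1)$.
Then $t$ factors through the quotient $\mG_k(M^+)$,
where its kernel acts faithfully on~$\omega(M)$;
the same holds $\ell$-adically. Hence
\begin{equation}\label{eq:kernels}
\begin{aligned}
 \mG_{1,k}(M) &= \ker\bigl(t \colon \mG_k(M^+) \to \Gm\bigr), \\
 \rG_{1,\ell,k}(M) &= \ker\bigl(t \colon \Gl(M^+) \to \Gm\bigr).
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Quoted results.}\quad
Besides the basic theory of Hodge structures and reductive groups,
we use the following.
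\begin{enumerate}[label=(\Alph*),leftmargin=2.5em]
 \item\label{in:andre} (Deligne, Andr\'e.)
  There is an exact sequence $1 \to \mG_{\bar k} \to \mG_k \to \Gamma_k \to 1$,
  and the Galois action $\Gamma_k \to \mG_k(\QQl)$ is a section.
  If $M$ is abelian, the image of $\mG_{\bar k}$ in $\mG_k(M)$ is~$\Gs(M)$.
  See \S2.5, \S4.6 and th\'eor\`eme~0.6.2 of~\cite{Andre};
  compare chapter~II, \S6 of~\cite{DMOS}.
 \item\label{in:cm} (Complex multiplication.)
  A polarisable Hodge structure with commutative Mumford--Tate group
  lies in $\langle \HH^1(C) \rangle$ for some abelian variety~$C$ of CM type
  over a number field $k \subset \CC$ (\S4 of~\cite{Milne94}).
  For such~$C$ and every~$\ell$ we have
  $\Gl^\circ(\HH^1(C)) = \Gs(\HH^1(C))_\QQl$
  (Pohlmann~\cite{Pohlmann}; see also~\cite{Yu}).
 \item\label{in:weil} (Weil, Chebotarev.)
  For an abelian variety over a finite field,
  the characteristic polynomial of Frobenius on the $\ell$-adic~$\HH^1$
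  has rational coefficients, and is the same for all~$\ell$
  different from the characteristic (\S19 of~\cite{Mumford}).
  If $X$ is a normal integral scheme of finite type over~$\ZZ$
  with function field~$k$, the Frobenius conjugacy classes of its closed points
  are dense in $\pi_1(X)$ (see~\cite{Serre65}).
 \item\label{in:faltings} (Faltings.)
  For an abelian variety $B$ over~$k$,
  the representation of~$\Gamma_k$ on $\HH^1(B_{\bar k},\QQl)$ is semisimple,
  and its commutant is spanned by the endomorphisms of~$B$
  (chapter~VI of~\cite{FW}).
\end{enumerate}
Let $M$ be abelian.
By~\ref{in:andre}, the algebraic group $\mG_k(M)/\Gs(M)$ is a quotient of the
profinite group~$\Gamma_k$.
So it is finite, and the image of~$\Gamma_k$ maps onto it. That is,
\begin{equation}\label{eq:components}
 \mG_k^\circ(M) = \Gs(M),
 \quad\text{and $\Gl(M)$ meets every component of $\mG_k(M)_\QQl$.}
\end{equation}
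In particular $\Gl^\circ(M) \subset \Gs(M)_\QQl$.

\medskip\noindent
\textbf{Abelian Hodge structures.}\quad
Call a Hodge structure~$U$ \emph{abelian} if $U \in \langle r_\sigma(M) \rangle$
for some abelian motive~$M$ over some finitely generated $k \subset \CC$.
Equivalently, $U \in \langle \HH^1(A) \rangle$
for some complex abelian variety $A \ne 0$.
Define
\[
 \Glc(U) = \text{the image of $\Gl^\circ(M)$ under }
 \Gs(M)_\QQl \twoheadrightarrow \Gs(U)_\QQl .
\]
This group depends only on~$U$.
Indeed, it does not change when $k$ is replaced by a
finitely generated extension~$k'$,
because $\Gamma_{k'} \to \Gamma_k$ has open image;
and two choices $M$ and~$M'$ over the same field
both give the same group as $M \oplus M'$.

We say that $U$ is \emph{$\ell$-full} if $\Glc(U) = \Gs(U)_\QQl$.
For $U' \in \langle U \rangle$ the group $\Glc(U')$ is the image of $\Glc(U)$,
so if $U$ is $\ell$-full then so is~$U'$.
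Finally, put
\[
 U^\adj = \Lie\bigl(\Gs(U)^\der\bigr) \subset \End(U).
\]
This is a Hodge structure in $\langle U \rangle$,
and its Mumford--Tate group is the adjoint group of~$\Gs(U)$.

The first lemma is a form of proposition~1.6.1 of~\cite{Vasiu};
the reduction to complex multiplication is taken from \S4 of~\cite{Com-prod}.

\begin{lemma}\label{lem:adjoint}
An abelian Hodge structure $U$ is $\ell$-full
if and only if $U^\adj$ is $\ell$-full.
\end{lemma}

\begin{proof}
One direction holds because $U^\adj \in \langle U \rangle$.
For the other, put $G = \Gs(U)_\QQl$ and $H = \Glc(U)$.
A faithful representation of the torus $\Gs(U)/\Gs(U)^\der$
is a Hodge structure in $\langle U \rangle$ that is $\ell$-full by~\ref{in:cm}.
Thus $H$ maps onto $G/G^\der$.
If $U^\adj$ is $\ell$-full, then $G$ is generated by $H$ and the centre of~$G$,
so $G^\der = H^\der \subset H$. Therefore $H = G$.
\end{proof}

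\medskip\noindent
\textbf{A Kuga--Satake construction.}\quad
A Hodge structure of type $\{(1,0),(0,1)\}$ on~$V$ amounts to an operator~$J$
on~$V_\RR$ with $J^2 = -1$;
the element $re^{i\theta} \in \CC^\times$ acts as $re^{\theta J}$.
A polarisation is an alternating $\QQ$-valued form~$\psi$ on~$V$
with $\psi(Ju,Jv) = \psi(u,v)$ and $\psi(u,Ju) > 0$ for $u \ne 0$ in~$V_\RR$.
By Riemann's theorem, a polarisation exists exactly when $V$ is the~$\HH^1$
of a complex abelian variety.

The next lemma is the key step.
Its statement also follows from corollary~2.15 of~\cite{Noot};
our contribution is the direct proof.
The idea of giving an algebra a Hodge structure of weight one
by left multiplication, polarised by a skew element,
is due to Kuga and Satake for Clifford algebras
and to Voisin~\cite{Voisin} for more general ones.
The use of an auxiliary imaginary quadratic extension
comes from proposition~2.3.10 of~\cite{Del79}.

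\begin{lemma}\label{lem:KS}
For every abelian Hodge structure~$U$
there is a complex abelian variety~$B$ such that
$\HH^1(B)^\adj \cong U^\adj$ as Hodge structures.
\end{lemma}

\begin{proof}
Choose $V = \HH^1(A) \ne 0$ with $U \in \langle V \rangle$,
and let $J$ and~$\psi$ be as above.
The Lie algebra $\fg$ of~$\Gs(V)$ is reductive and maps onto that of~$\Gs(U)$.
So $U^\adj$ is isomorphic, as a Hodge structure,
to a semisimple ideal $\fs \subset \fg$.
Now $\fg$ is the direct sum of $\fs$ and its centraliser;
let $K \in \fs_\RR$ be the first component of $J \in \fg_\RR$. Let
\[
 W \subset \End(V) \otimes \QQ(i)
\]
be the associative unital $\QQ(i)$-algebra generated by~$\fs$,
regarded as a vector space over~$\QQ$.
Then $W_\RR$ is the $\CC$-subalgebra of $\End(V_\CC)$ generated by~$\fs$,
and $\ad K = \ad J$ on~$W_\RR$.
We will turn $W$ into $\HH^1(B)$.

\smallskip\noindent
\emph{The complex structure.}
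Since $\fs$ acts semisimply on~$V_\CC$,
the algebra $W_\RR$ is a product of complex matrix algebras.
On it, $\ad K = \ad J$ is diagonalisable with eigenvalues in $\{0,\pm 2i\}$.
Hence each matrix component of~$K$ is diagonalisable,
and has either one eigenvalue or two eigenvalues that differ by~$2i$.
Adding a suitable scalar to each component moves these eigenvalues
into $\{\pm i\}$. We obtain $j \in W_\RR$ such that
\[
 j^2 = -1, \qquad j - K \text{ is central in } W_\RR .
\]
Give $W$ the Hodge structure defined by left multiplication by~$j$.
As $\ad j = \ad J$ on~$W_\RR$, we have
\begin{equation}\label{eq:conj}
 e^{\theta j} x e^{-\theta j} = e^{\theta J} x e^{-\theta J}
 \qquad (x \in W_\RR,\ \theta \in \RR).
\end{equation}
Taking $\theta = -\pi/2$ gives $j^{-1}xj = J^{-1}xJ$.

\smallskip\noindent
\emph{The polarisation.}
Let $x^*$ be the adjoint of $x \in \End(V_\CC)$ for the form $\psi(u,\bar v)$.
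The anti-involution~$*$ acts as $-1$ on~$\fs$ and on~$i$, so it preserves~$W$.
The adjoint of $x \in W_\RR$ for the positive definite Hermitian form
$\psi(u,J\bar v)$ is
\[
 x^\dagger = J^{-1}x^*J = j^{-1}x^*j .
\]
Since $K^* = -K$, the element $j + j^*$ is central in~$W_\RR$.
Thus $j^*$ commutes with~$j$, and $j^\dagger = j^*$.
So $j$ is a normal operator with eigenvalues in $\{\pm i\}$,
which forces $j^* = j^\dagger = -j$.

For $a \in W_\RR$ with $a^* = -a$, put
\[
 \psi_a(x,y) = \re \tr(a x^* y) \qquad (x,y \in W_\RR),
\]
the trace being taken on~$V_\CC$.
This form is alternating because $\tr(x^*) = \overline{\tr(x)}$,
and $\psi_a(jx,jy) = \psi_a(x,y)$ because $j^*j = 1$.
For $a = j^{-1}$, the quadratic form $\psi_a(x,jx) = \tr(x^\dagger x)$
is positive definite.
It stays so when $a$ is replaced by a sufficiently close element of~$W$
with $a^* = -a$, and then $\psi_a$ is rational on~$W$.
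Hence $W \cong \HH^1(B)$ for a complex abelian variety~$B$.

\smallskip\noindent
\emph{The Mumford--Tate group.}
Embed $W$ in $\End_\QQ(W)$ by left multiplication,
and let $Z$ be the centre of~$W$.
The Lie algebra $\fs \oplus Z$ is algebraic,
since $\fs$ is semisimple and $Z = \Lie(Z^\times)$.
Its real points contain $1$ and~$j$,
so it contains $\fg' = \Lie \Gs(W)$.
By~\eqref{eq:conj}, $\fs$ is a Hodge substructure of $\End_\QQ(W)$,
with the same Hodge structure as it has in~$\End(V)$.
The image of~$\fg'$ in $\End(\fs)$ is therefore $\Lie \Gs(\fs) = \ad(\fs)$.
In other words, $\fg' \subset \fs \oplus Z$ projects onto~$\fs$.
Consequently $W^\adj = [\fg',\fg'] = \fs \cong U^\adj$.
\end{proof}

\medskip\noindent
\textbf{Changing the prime for an abelian variety.}\quad
The last lemma is theorem~4.3 of Larsen and Pink~\cite{LP95},
also due to Tankeev. We include a proof.
It combines Serre's theorem on ranks with a lemma of Zarhin;
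see \S1.1 of~\cite{Vasiu} for these attributions.

\begin{lemma}\label{lem:LP}
Let $B$ be a complex abelian variety, and let $\ell$ and~$\ell'$ be primes.
If $V = \HH^1(B)$ is $\ell'$-full, then it is $\ell$-full.
\end{lemma}

\begin{proof}
Choose a model of~$B$ over a finitely generated field~$k$
for which the $\ell$-adic and $\ell'$-adic monodromy groups are connected.
Spread it out to an abelian scheme over a normal integral scheme
of finite type over $\ZZ[1/\ell\ell']$ with function field~$k$.
Let $\chi \colon \GL(V) \to \mathbb{A}^{\dim V}$
be the characteristic polynomial map.
By~\ref{in:weil}, the images under~$\chi$ of $\Glc(V)$
and of $\rG_{\ell'}^\circ(V)$ contain one and the same set of $\QQ$-points,
the Frobenius polynomials, as a Zariski dense subset.
So these images have equal dimension.
This dimension is the rank of the group:
over an algebraically closed field, a connected group has the same image
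as a maximal torus, on which $\chi$ has finite fibres.

Now let $H \subset G$ be the groups $\Glc(V) \subset \Gs(V)_\QQl$,
and extend all scalars to~$\overline{\QQ}_\ell$.
By the above and the hypothesis, $H$ and~$G$ share a maximal torus.
By~\ref{in:faltings}, $H$ is reductive,
and every endomorphism of~$V$ that commutes with~$H$ commutes with~$G$.
Let $\Psi \subset \Phi$ be the roots of $H$ and~$G$.
Group the weight spaces of~$V$ by the class of the weight modulo~$\ZZ\Psi$.
This decomposition is stable under~$H$,
so its projectors commute with~$H$, and hence with~$G$.
As $G$ acts faithfully, it follows that $\Phi \subset \ZZ\Psi$.

Since $\Psi = -\Psi$, every $\alpha \in \Phi$ is thus a sum
$\beta_1 + \dots + \beta_n$ of elements of~$\Psi$.
We show that $\alpha \in \Psi$ by induction on~$n$.
For a Weyl-invariant inner product we have $(\alpha,\alpha) > 0$,
so $(\alpha,\beta) > 0$ for some term~$\beta$ of the sum.
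Then either $\alpha = \beta$, or $\alpha - \beta \in \Phi$.
In the second case $\alpha - \beta \in \Psi$ by induction, and the root space
$\fg_\alpha = [\fg_{\alpha-\beta},\fg_\beta]$ of~$G$ lies in $\Lie H$.
So $\Psi = \Phi$, and $H = G$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{conjectures-non}
For a motive~$M$ over~$k$ and a prime~$\ell$,
the motivic Tate, motivic Sato--Tate and Mumford--Tate conjectures
are, in this order:
\begin{align*}
 \TC'_\ell(M)&\colon & \Gl(M) &= \mG_k(M)_\QQl, \\
 \MST_\ell(M)&\colon & \rG_{1,\ell,k}(M) &= \mG_{1,k}(M)_\QQl, \\
 \MTC_\ell(M)&\colon & \Gl^\circ(M) &= \Gs(M)_\QQl.
\end{align*}
Without the subscript, each symbol stands for the assertion for all~$\ell$.
The \emph{algebraic Sato--Tate conjecture} (conjecture~5.1(a,b) of~\cite{BK16})
asks for a reductive $\QQ$-subgroup $\AST_k(M)$ of $\GL(\omega(M))$,
not necessarily connected, and for isomorphisms
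$\rG_{1,\ell,k}(M) \cong \AST_k(M)_\QQl$ for all~$\ell$,
all natural in~$k$.
\end{conjectures-non}

\begin{theorem-non}[Cantoral-Farf\'an and Commelin~\cite{CFC}]
For an abelian motive~$M$ over a finitely generated field $k \subset \CC$
and any prime~$\ell$, the six statements
\[
 \TC'(M),\quad \TC'_\ell(M),\quad
 \MST(M),\quad \MST_\ell(M),\quad
 \MTC(M),\quad \MTC_\ell(M)
\]
are equivalent.
Each of them implies the algebraic Sato--Tate conjecture for~$M$.
\end{theorem-non}

\begin{proof}
The group $\Gs(M^+) \subset \Gs(M) \times \Gm$ maps onto $\Gs(M)$,
so the two have the same derived group.
With lemma~\ref{lem:KS} we get a complex abelian variety~$B$,
independent of~$\ell$, such that
\[
 r_\sigma(M^+)^\adj \cong r_\sigma(M)^\adj \cong \HH^1(B)^\adj .
\]
Since $\MTC_\ell(M)$ says that $r_\sigma(M)$ is $\ell$-full,
lemma~\ref{lem:adjoint} gives
\[
 \MTC_\ell(M^+) \iff \MTC_\ell(M) \iff \text{$\HH^1(B)$ is $\ell$-full}.
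\]
A closed subgroup that meets every component is the whole group
exactly when it contains the identity component.
So \eqref{eq:components}, applied to the abelian motives $M$ and~$M^+$, gives
\[
 \TC'_\ell(M) \iff \MTC_\ell(M), \qquad
 \TC'_\ell(M^+) \iff \MTC_\ell(M^+).
\]
The $\ell$-adic cyclotomic character of~$k$ has infinite image,
so $t$ maps $\Gl(M^+)$ onto~$\Gm$.
Hence $\Gl(M^+)$ is all of $\mG_k(M^+)_\QQl$
exactly when it contains the kernel of~$t$.
By~\eqref{eq:kernels}, this means
\[
 \MST_\ell(M) \iff \TC'_\ell(M^+).
\]
Thus each of $\TC'_\ell(M)$, $\MST_\ell(M)$ and $\MTC_\ell(M)$
holds if and only if $\HH^1(B)$ is $\ell$-full.
By lemma~\ref{lem:LP} this condition does not depend on~$\ell$,
and the six statements are equivalent.

If they hold, take $\AST_k(M) = \mG_{1,k}(M)$.
This group is normal in the reductive group $\mG_k(M^+)$, hence reductive,
and $\MST(M)$ supplies the isomorphisms.
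They are natural in~$k$: the statement $\MTC(M)$ persists
over finitely generated extensions of~$k$,
and over each of them the isomorphism is an equality
of subgroups of $\GL(\omega(M))_\QQl$.
\end{proof}

\begin{remark-non}
The comparisons at a fixed prime are not new.
The argument with components is that of~\cite{CFC},
and the link between the motivic Tate and Sato--Tate conjectures
goes back to Banaszak and Kedlaya (\S8 of~\cite{BK15}; see also~\cite{BK16}).

For $M = \HH^1(A)$ one may take $B = A$ and skip lemma~\ref{lem:KS}.
A general abelian motive is cut out by projectors
that are not known to be algebraic,
so Weil's theorem does not apply to it directly.
Lemma~\ref{lem:KS} lets us avoid its Frobenius eigenvalues altogether.
\end{remark-non}

\section{Instances of the algebraic Sato--Tate conjecture}\label{sec:cases}

The proof shows that the six statements depend only on the
Hodge structure $r_\sigma(M)^\adj$.
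So the algebraic Sato--Tate conjecture holds for an abelian motive~$M$
as soon as $r_\sigma(M)^\adj$ lies in $\langle \HH^1(A) \rangle$
for an abelian variety~$A$ that satisfies the Mumford--Tate conjecture
at one prime.

One may take for~$A$ an abelian variety of CM type, by Pohlmann~\cite{Pohlmann},
or an elliptic curve, by Serre~\cite{Serre72}.
Pink~\cite{Pink} treats abelian varieties with geometric endomorphism ring~$\ZZ$
outside an explicit set of dimensions,
and Vasiu~\cite{Vasiu} gives conditions on the adjoint Mumford--Tate group alone.
By Commelin~\cite{Com-prod}, products of such varieties are allowed as well.
A longer list of cases can be found in \S4 of~\cite{CFC}.

\end{document}
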